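\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.4in,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short proof of the improved Pleijel theorem]
{A short proof of the improved Pleijel theorem for the Robin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the improved Pleijel theorem of Hassannezhad and
Sher for the Robin Laplacian with a bounded parameter of arbitrary sign. The
proof covers Lipschitz domains, in Euclidean space and in Riemannian
manifolds. It needs no boundary regularity of eigenfunctions, no quantitative
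Faber--Krahn or isoperimetric inequality, and no theorem on sphere packings.
The gain over Pleijel's constant comes from a mean value inequality.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$, a bounded connected open set $\Omega\subset\R^d$ with Lipschitz
boundary, and a real function $h\in L^\infty(\partial\Omega)$. With
$\Delta=-\operatorname{div}\operatorname{grad}$, the Robin problem is
$\Delta u=\mu u$ in $\Omega$ and $\partial_nu+hu=0$ on $\partial\Omega$. As
usual, this means that $u\in H^1(\Omega)$ and
\begin{equation}\label{eq:weak}
\int_\Omega\nabla u\cdot\nabla w+\int_{\partial\Omega}huw=\mu\int_\Omega uw
\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
List the eigenvalues with multiplicity as $\mu_1\le\mu_2\le\cdots\to\infty$,
and let $u_k$ be any real eigenfunction for $\mu_k$. It is smooth in $\Omega$.
Its nodal domains are the components of $\{x\in\Omega:u_k(x)\ne0\}$, and $N_k$
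stands for their number.

For the Dirichlet condition, Pleijel \cite{Pl} in the plane, Peetre \cite{Pe}
on surfaces, and B\'erard and Meyer \cite{BM} in all dimensions proved that
the upper limit of $N_k/k$ is at most
\[
\gamma(d)=\frac{(2\pi)^d}{\omega_d^2\,j^d}
=\frac{2^{d-2}d^2\,\Gamma(d/2)^2}{j^d}<1 .
\]
Here $\omega_d$ is the volume of the unit ball $\ball$, and $j$ is the first
positive zero of the Bessel function $J_{(d-2)/2}$. Bourgain \cite{Bo},
Steinerberger \cite{St} and Donnelly \cite{Do} later found that $\gamma(d)$
can be lowered.

The bound $\gamma(d)$ was carried over to the Neumann condition by
Polterovich \cite{Po} for piecewise analytic planar domains. L\'ena \cite{Le}
treated $C^{1,1}$ domains with $h\ge0$, and De Ponti, Farinelli and Violo
\cite{DFV} treated the Neumann problem on uniform domains. Hassannezhad and
Sher \cite[Theorem 1.1]{HS} obtained the lowered constant on $C^{1,1}$ domains
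for $h$ of any sign. Gittins, Hassannezhad, L\'ena and Sher
\cite[Theorem 3.3]{GHLS} extended this to Lipschitz domains.

The aim of this note is a simpler proof of these last two results.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there is $\epsilon(d)>0$ such that, for every $\Omega$ and
$h$ as above,
\[
\limsup_{k\to\infty}\frac{N_k}{k}\le\gamma(d)-\epsilon(d).
\]
\end{theorem}

\begin{remark}
The Riemannian version \cite[Theorem 2.5]{HS} follows with the same
$\epsilon(d)$; see Theorem \ref{thm:mfd}.
\end{remark}

The proof in \cite{HS} requires $C^1$ regularity of $u_k$ up to the boundary,
regularity of the distance to $\partial\Omega$, an approximation of nodal
domains through Sard's theorem, and a reflection across $\partial\Omega$. It
then invokes the quantitative Faber--Krahn inequality of \cite{BDV} and
Rogers' packing bound \cite{Ro}. The proof in \cite{GHLS} needs less
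regularity. In exchange, it develops a quantitative Faber--Krahn inequality
for mixed boundary conditions, on top of the results of \cite{DFV}, and
combines it with a packing argument and four classes of nodal domains.

The proof below uses none of these tools. Beyond basic facts about Sobolev
spaces and eigenfunctions, it rests on three textbook results: the Sobolev and
trace inequalities in $W^{1,1}(\Omega)$, the P\'olya--Szeg\H{o} inequality,
and Weyl's law for the Dirichlet problem. The main new step is the proof of
Lemma \ref{lem:key}, which supplies all the stability we need in the
Faber--Krahn inequality. Symmetrization shows that the first eigenfunction of
an almost optimal set rises almost as high as that of the ball. A mean value
inequality then shows that the set almost contains a ball centred at any point
where this height is reached.

Balls almost contained in a set of given first eigenvalue go back to Lieb
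\cite{Li}. Georgiev and Mukherjee \cite{GM} showed that such a ball can be
centred at a maximum point of the eigenfunction, and Mart\'inez \cite{Ma}
compared spherical means about such points with Bessel functions. We have not
found the use of this comparison for Faber--Krahn stability in the literature.
In the plane, a much better constant follows from Zhang's recent
computer-assisted work on the honeycomb conjecture \cite{Zh}, which we do not
use; see Remark \ref{rem:hex}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has two independent parts. The first shows that almost every nodal
domain has first \emph{Dirichlet} eigenvalue at most about $\mu_k$, which
removes the boundary condition from the problem. The second bounds the number
of disjoint sets with this property.

Several of the ideas have earlier sources. Cutting off near the boundary and
discarding the nodal domains that suffer from the cut is due to L\'ena
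\cite{Le}. Counting these through the volume they occupy in a boundary layer,
by a Sobolev inequality on $\Omega$ itself, comes from \cite{DFV}, as does the
reduction to the Dirichlet Weyl law. Frank and Helffer \cite{FH} argue
similarly for degenerate operators. The Robin term is absorbed by a trace
inequality, as in \cite{HS}. The principle behind the second part, that nearly
optimal sets are nearly balls and so must waste space, is that of
\cite{Bo,St,Do}. Our packing estimate is a crude form of Blichfeldt's method
of overlapping balls \cite{Bl}.

We write $\|\cdot\|$ for the $L^2$ norm, $|\cdot|$ for volume, and
$\lambda(D)$ for the first Dirichlet eigenvalue of a nonempty bounded open set
$D$, connected or not. Recall that $\lambda(\ball)=j^2$ is a simple
eigenvalue. Its positive eigenfunction $\phi$ with $\|\phi\|=1$ is radial and
decreasing, and we extend it by zero to $\R^d$. The three results we quote are
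the following; see \cite[Chapter 4]{EG} for (A), and \cite{He,LMP} for (B) and
(C).

\begin{itemize}
\item[(A)] There is $K=K(\Omega)$ such that every $w\in W^{1,1}(\Omega)$
satisfies
\[
\|w\|_{L^{d/(d-1)}(\Omega)}+\|w\|_{L^1(\partial\Omega)}
\le K\int_\Omega\big(|w|+|\nabla w|\big).
\]
\item[(B)] If $0\le f\in H_0^1(D)$, then the symmetric decreasing
rearrangement $f^*$ lies in $H^1_0(D^*)$, where $D^*$ is the centred ball of
volume $|D|$, and $\|\nabla f^*\|\le\|\nabla f\|$. In particular,
$\lambda(D)\le j^2$ implies $|D|\ge\omega_d$ (Faber--Krahn).
\item[(C)] The Dirichlet eigenvalues $\lambda_k$ of $\Omega$ satisfy
$\lambda_k^{d/2}/k\to(2\pi)^d/(\omega_d|\Omega|)$.
\end{itemize}

Here is the first part.

\begin{proposition}\label{prop:boundary}
Fix $\delta>0$. As $k\to\infty$, the number of nodal domains $D$ of $u_k$ with
$\lambda(D)>(1+\delta)^2\mu_k$ is $o(\mu_k^{d/2})$.
\end{proposition}

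\begin{proof}
Write $u=u_k$ and $\mu=\mu_k$, and assume $\mu\ge1$. The constants $C_1,C_2$
below depend only on $\Omega$ and $h$. Given a nodal domain $D$, multiply $u$
by a constant so that $v=u\one_D$ is non-negative and $\|v\|=1$. Since $u$
vanishes on $\partial D\cap\Omega$, the function $v$ is locally Lipschitz in
$\Omega$, with $\nabla v=\one_D\nabla u$ almost everywhere. Thus
$v\in H^1(\Omega)$.

The function $uv=v^2$ has $W^{1,1}$ norm at most $1+2\|\nabla v\|$. Its trace
is the product of the traces of $u$ and $v$, by density of
$C^\infty(\overline\Omega)$ in $H^1(\Omega)$. Taking $w=v$ in \eqref{eq:weak}
and using (A), we find
\[
\|\nabla v\|^2=\mu-\int_{\partial\Omega}huv
\le\mu+K\|h\|_\infty\big(1+2\|\nabla v\|\big),
\]
and hence $\|\nabla v\|\le\sqrt\mu+C_1$. H\"older's inequality and (A) now
give, for every measurable $S\subset\Omega$,
\begin{equation}\label{eq:mass}
\int_Sv^2\le|D\cap S|^{1/d}\,\|v^2\|_{L^{d/(d-1)}(\Omega)}
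\le C_2\sqrt\mu\,|D\cap S|^{1/d}.
\end{equation}

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, and put
$S=\{x\in\Omega:\chi(x)<1\}$. Then $\chi v\in H_0^1(D)$, because it is the
limit as $s\downarrow0$ of the Lipschitz functions $(\chi v-s)_+$, which have
compact support in $D$. If $\lambda(D)>(1+\delta)^2\mu$, it follows that
\[
(1+\delta)\sqrt\mu\,\|\chi v\|\le\|\nabla(\chi v)\|
\le\sqrt\mu+C_1+\|\nabla\chi\|_\infty\le\sqrt{(1+\delta)\mu}
\]
once $\mu$ exceeds a threshold independent of $D$. In that case
$\int_Sv^2\ge1-\|\chi v\|^2\ge\delta/(1+\delta)$. By \eqref{eq:mass},
$|D\cap S|\ge c\,\mu^{-d/2}$, where $c>0$ depends only on $\delta$ and $C_2$.
Nodal domains are disjoint, so for large $k$ there are at most
$c^{-1}|S|\,\mu^{d/2}$ such domains. Since $c$ does not depend on $\chi$, and
$\chi$ can be chosen to make $|S|$ as small as we like, the proposition
follows.
\end{proof}

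The second part concerns arbitrary disjoint sets. Let $U^{+s}$ be the open
$s$-neighbourhood of a set $U\subset\R^d$.

\begin{proposition}\label{prop:packing}
There is $\theta=\theta(d)<1$ with the following property. If
$D_1,\dots,D_N$ are disjoint nonempty open subsets of a bounded set
$U\subset\R^d$, and $\lambda(D_i)\le j^2/r^2$ for some $r>0$ and all $i$, then
\[
N\omega_dr^d\le\theta\,|U^{+2r}|.
\]
\end{proposition}

With $\theta=1$ this is immediate from the Faber--Krahn inequality. The gain
comes from the next lemma, whose proof is given in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:key}
For each $t\in(0,1)$ there is $R=R(t,d)>1$ such that every bounded open set
$D\subset\R^d$ with $\lambda(D)\le j^2$ and $|D|\le R^d\omega_d$ contains a
point $x$ with
\[
\int_D\phi(y-x)^2\,dy\ge t^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
By scaling we may take $r=1$. Put $V=|U^{+2}|/\omega_d$. The function
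$P(s)=\int_{\{y_1<s\}}\phi^2$ increases strictly on $[0,1]$, and $P(1)=1$. Let
$R$ be given by Lemma \ref{lem:key} for $t=\sqrt{P(0.99)}$. Number the sets so
that $|D_i|\le R^d\omega_d$ exactly when $i\le n$. For these $i$, let
$x_i\in D_i$ be the point from the lemma, and write $\phi_i=\phi(\cdot-x_i)$.

\emph{Step 1: the points are separated.} Let $i\ne l$. The sets $D_i$ and
$D_l$ are disjoint, and $\phi_i\ge\phi_l$ on the half-space of points closer
to $x_i$ than to $x_l$. Therefore
\[
2P(0.99)\le\int_{D_i}\phi_i^2+\int_{D_l}\phi_l^2
\le\int_{\R^d}\max(\phi_i^2,\phi_l^2)=2P\big(\tfrac12|x_i-x_l|\big),
\]
and so $|x_i-x_l|\ge1.98$.

\emph{Step 2: there are few such points.} Take $a=0.84$ and $b=1.14$, so that
\[
a+b=1.98,\qquad 3b^2<1.98^2,\qquad \kappa:=\frac{2}{a^2+b^2}<1 .
\]
By the first relation, a point of $B(x_i,a)$ lies in no ball $B(x_l,b)$ with
$l\ne i$. By the second, no point $y$ lies in three of the balls $B(x_i,b)$.
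Indeed, their three centres would satisfy
\[
3\cdot1.98^2\le\sum_{i<l}|x_i-x_l|^2\le3\sum_i|x_i-y|^2<9b^2 .
\]
Consequently
\[
\sum_{i=1}^n\big(\one_{B(x_i,a)}+\one_{B(x_i,b)}\big)\le2\cdot\one_{U^{+2}},
\]
and integration gives $n(a^d+b^d)\le2V$. As $d\ge2$, convexity gives
$(a^d+b^d)/2\ge\kappa^{-d/2}\ge\kappa^{-1}$. Hence $n\le\kappa V$.

\emph{Step 3: adding volumes.} Each $D_i$ has volume at least $\omega_d$, by
(B). Thus $n+(N-n)R^d\le V$, and
\[
N\le R^{-d}V+(1-R^{-d})\,n\le\theta V,\qquad
\theta:=1-(1-\kappa)(1-R^{-d})<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta>0$. For large $k$, apply Proposition \ref{prop:packing}, with
$U=\Omega$ and $r=j/((1+\delta)\sqrt{\mu_k})$, to the nodal domains satisfying
$\lambda(D)\le(1+\delta)^2\mu_k$. Proposition \ref{prop:boundary} counts the
others. Since $|\Omega^{+2r}|\to|\overline\Omega|=|\Omega|$ as $k\to\infty$,
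and $\delta$ is arbitrary, we obtain
\begin{equation}\label{eq:count}
\limsup_{k\to\infty}\frac{N_k}{\mu_k^{d/2}}
\le\frac{\theta\,|\Omega|}{\omega_d\,j^d}.
\end{equation}
The boundary term in \eqref{eq:weak} vanishes on $H_0^1(\Omega)$, so the
min-max principle gives $\mu_k\le\lambda_k$ whatever the sign of $h$. By (C)
and \eqref{eq:count}, $\limsup N_k/k\le\theta\gamma(d)$. This is the theorem,
with $\epsilon(d)=(1-\theta)\gamma(d)$.
\end{proof}

\begin{theorem}\label{thm:mfd}
Theorem \ref{thm:main} remains true, with the same $\epsilon(d)$, when
$\Omega$ is a bounded connected Lipschitz domain in a smooth complete
Riemannian manifold of dimension $d$.
\end{theorem}

\begin{proof}
Since $\overline\Omega$ is compact, (A) and (C) hold for $\Omega$, and it
suffices to prove \eqref{eq:count}. Fix $\delta>0$. Cover $\overline\Omega$ by
finitely many geodesic balls $B_1,\dots,B_m$, so small that normal coordinates
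near each $\overline{B_i}$ change lengths by a factor of at most $1+\delta$ in
either direction. The open sets
\[
U_i=(\Omega\cap B_i)\setminus\bigcup_{l<i}\overline{B_l}
\]
are disjoint and have boundaries of measure zero. Their union $U$ has full
measure in $\Omega$. Translating the coordinate images of the $U_i$ apart
gives a diffeomorphism $\Phi$ from $U$ onto a bounded open set
$U'\subset\R^d$ with $|\partial U'|=0$. It changes volumes by a factor of at
most $(1+\delta)^d$, and Rayleigh quotients by a factor of at most
$(1+\delta)^{2d+2}$.

In the proof of Proposition \ref{prop:boundary} we may take
$\chi\in C_c^\infty(U)$. Then $\chi v\in H^1_0(D\cap U)$, and $|S|$ can still
be made arbitrarily small. So all but $o(\mu_k^{d/2})$ nodal domains satisfy
$\lambda(D\cap U)\le(1+\delta)^2\mu_k$, and hence
$\lambda(\Phi(D\cap U))\le(1+\delta)^{2d+4}\mu_k$. Proposition
\ref{prop:packing}, applied to the sets $\Phi(D\cap U)\subset U'$, yields
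\eqref{eq:count} with an extra factor $(1+\delta)^{d(d+3)}$ on the right. Now
let $\delta\to0$.
\end{proof}

\begin{remark}\label{rem:hex}
Proposition \ref{prop:boundary} transfers any asymptotic bound on the number
of disjoint subsets of $\Omega$ with a given bound on $\lambda$ to the Robin
problem. For instance, using Theorem 1(i) of the preprint \cite{Zh} in place
of Proposition \ref{prop:packing} gives $\limsup N_k/k\le4\pi/\lambda(H)$ for
$\Omega\subset\R^2$, where $H$ is the regular hexagon of unit area.
\end{remark}

\section{Proof of Lemma \ref{lem:key}}\label{sec:lemma}

Let $f\ge0$ be a first Dirichlet eigenfunction of $D$ with $\|f\|=1$, extended
by zero to $\R^d$. It is continuous in $D$. We prove two claims.

\medskip
\noindent\emph{Claim 1.} If $\lambda(D)\le j^2$, then for every $x\in D$
\begin{equation}\label{eq:mean}
f(x)\le\phi(0)\int_Df(y)\,\phi(y-x)\,dy .
\end{equation}

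\noindent\emph{Claim 2.} There is $R=R(t,d)>1$ such that $\lambda(D)\le j^2$
and $|D|\le R^d\omega_d$ imply $\sup_Df>t\phi(0)$.

\medskip
The lemma follows at once. Choose $x\in D$ with $f(x)>t\phi(0)$, and apply the
Cauchy--Schwarz inequality to \eqref{eq:mean}. This gives
$t<\big(\int_D\phi(y-x)^2\,dy\big)^{1/2}$.

\begin{proof}[Proof of Claim 1]
We first check the standard fact that $f$ is a subsolution on all of $\R^d$.
For $0\le\psi\in C_c^\infty(\R^d)$ and $s>0$, test the equation for $f$
against $\psi\min(f/s,1)\in H_0^1(D)$. Dropping the non-negative term
$s^{-1}\int_{\{f<s\}}\psi|\nabla f|^2$ leaves
\[
\int\min(f/s,1)\,\nabla f\cdot\nabla\psi\le j^2\int f\psi .
\]
Let $s\downarrow0$. Since $\nabla f=0$ almost everywhere on $\{f=0\}$, we get
$\Delta f\le j^2f$ in the sense of distributions on $\R^d$.

Let $F$ be the convolution of $f$ with a non-negative mollifier, so that
$\Delta F\le j^2F$ pointwise. Let $m(\rho)$ be the mean of $F$ over the sphere
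of radius $\rho$ about $x$, and regard $\phi$ as a function of $\rho$. On
$(0,1)$ we have
\[
(\rho^{d-1}m')'\ge-j^2\rho^{d-1}m,\qquad
(\rho^{d-1}\phi')'=-j^2\rho^{d-1}\phi,\qquad\phi>0 .
\]
So $\rho^{d-1}(m'\phi-m\phi')$ is non-decreasing, and it vanishes at $\rho=0$.
Hence $m/\phi$ is non-decreasing, and $\phi(0)\,m(\rho)\ge F(x)\,\phi(\rho)$.
Multiply by $\phi(\rho)$ and integrate over $\ball$. As $\|\phi\|=1$, the
result is
\[
F(x)\le\phi(0)\int_{\R^d}F(y)\,\phi(y-x)\,dy .
\]
As the mollifier shrinks, $F\to f$ in $L^2$ and $F(x)\to f(x)$. This proves
\eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Claim 2]
For now let $R>1$ be arbitrary, and put $g(y)=R^{d/2}f^*(Ry)$. By (B),
$g\in H_0^1(\ball)$, $\|g\|=1$ and $\|\nabla g\|^2\le R^2j^2$. Let
$\Lambda>j^2$ be the second Dirichlet eigenvalue of $\ball$, and let
$\alpha=\int g\phi\in[0,1]$. Expanding $g$ in eigenfunctions of $\ball$ gives
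$j^2\alpha^2+\Lambda(1-\alpha^2)\le R^2j^2$. Therefore
\[
\|g-\phi\|^2=2(1-\alpha)\le2(1-\alpha^2)\le\frac{2j^2(R^2-1)}{\Lambda-j^2}.
\]
If $\sup_Df\le t\phi(0)$, then $g\le R^{d/2}t\phi(0)$, and so
\begin{equation}\label{eq:R}
\int_\ball\big(\phi-R^{d/2}t\phi(0)\big)_+^2
\le\frac{2j^2(R^2-1)}{\Lambda-j^2}.
\end{equation}
This inequality involves only $R$, $t$ and $d$. As $R\downarrow1$, its right
side tends to zero, while its left side has a positive limit because $t<1$.
Any $R>1$ for which \eqref{eq:R} fails has the required property.
\end{proof}

\end{document}
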